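\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Partial sums of Fourier series]{The best constant for the partial sums of Fourier series in $L^p$, for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the supremum of the $L^p$ norms of the Fourier partial sum operators, which is also the norm of the segment multiplier on the line, equals $2\|\cos\|_p\|\cos\|_{p'}/\sin(\pi/p)$ whenever $\max\{p,p'\}$ exceeds an absolute constant. For the remaining exponents we obtain two-sided bounds. The proof uses a dual Bellman function for the Riesz projection, which satisfies a complex form of a determinant condition and a strengthened majorization.
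\end{abstract}

\maketitle

\section{Introduction}

Many of the known best constants in harmonic analysis come from a special function of a few variables, which dominates the quantity of interest and behaves well under composition with harmonic functions or martingales. Pichorides \cite{Pi} treated the conjugate function in this way, and Burkholder \cite{Bu} treated martingale transforms. The method has a dual version, going back to Nazarov and Treil \cite{NT}, in which the special function also depends on a test function and controls a bilinear form. Ba\~nuelos and Os\k{e}kowski \cite{BO} have recently found the dual counterpart of the argument of Pichorides. We cast our argument in a dual form like theirs, for an operator which they do not consider, the partial sum of a Fourier series.

Let us fix the notation. The circle $\T=\R/2\pi\Z$ carries the normalized measure, and $\langle f,g\rangle=\int_\T f\bar g$. For $1<p<\infty$ we write $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. The partial sums and the Riesz projection are
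$$
S_Nf(t)=\sum_{|n|\le N}\hat f(n)e^{int},\qquad P_+f(t)=\sum_{n\ge0}\hat f(n)e^{int}.
$$
M.~Riesz \cite{Ri} proved that the conjugate function, the projection $P_+$ and the sequence $(S_N)$ are all bounded on $L^p(\T)$. The best constant for the conjugate function is $\cot(\pi/2p^*)$, see \cite{Pi}. The best constant for $P_+$ was found by Hollenbeck and Verbitsky \cite{HV}; the lower bound goes back to Gohberg and Krupnik \cite{GK}.

\begin{theorem}[\cite{HV}]\label{HVthm}
For $1<p<\infty$, the norm of $P_+$ on complex $L^p(\T)$ is $1/\sin(\pi/p)$.
\end{theorem}

This paper is concerned with the third constant,
$$
K_p=\sup_{N\ge0}\|S_N\|_{L^p(\T)\to L^p(\T)}.
$$
It is the basis constant of the exponential system in $L^p(\T)$, and also the norm of the segment multiplier $\one_{[a,b]}$ on $L^p(\R)$. An interval is a difference of two half-lines, an intersection of two half-lines, and an approximation to a half-line. Therefore the two results above give
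\begin{equation}\label{old}
\frac1{\sin(\pi/p)}\le K_p\le\min\left\{\cot\frac{\pi}{2p^*},\ \frac1{\sin^2(\pi/p)}\right\}.
\end{equation}
To our knowledge, the only exact value proposed in the literature is that of De Carli and Laeng \cite{DL}, namely $\cot(\pi/2p^*)$. It is incompatible with Theorem \ref{HVthm}: for instance, \eqref{old} gives $K_3\le4/3<\sqrt3$. Long \cite{Lo} has recently carried the constants of \cite{Pi,HV} over to the noncommutative setting and has found the norms of the shifted discrete Hilbert transforms. The results stated there do not include $K_p$.

To formulate our main result, put
$$
\gamma_p=\|\cos\|_{L^p(\T)}=\left(\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2+1)}\right)^{1/p},
\qquad
\kappa_p=\frac{2\gamma_p\gamma_{p'}}{\sin(\pi/p)}.
$$

\begin{theorem}\label{main}
{\rm(i)} There is an absolute constant $p_0$ such that
\begin{equation}\label{mainin}
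K_p=\kappa_p\qquad\text{whenever }p^*\ge p_0.
\end{equation}

{\rm(ii)} For every $1<p<\infty$ we have
$$
\kappa_p\le\liminf_{N\to\infty}\|S_N\|_{L^p\to L^p}\le K_p\le\frac{\kappa_p}{\gamma_{p^*}}.
$$
Moreover, $K_p<\cot(\pi/2p^*)$ for all $p\neq2$.
\end{theorem}

Note that $\kappa_p\sim4p/\pi^2$ as $p\to\infty$, with the same coefficient as in the asymptotics of the Lebesgue constants. We stress that the theorem does not determine $K_p$ for $2<p^*<p_0$. The proof is effective, but we have not computed the value of $p_0$ it gives, and that value is very large.

The identity \eqref{mainin} will follow from a stability property of Theorem \ref{HVthm}. For a bounded function $m$ on $\R$ and $\delta>0$, let $m(\delta D)$ be the operator which multiplies $\hat f(n)$ by $m(\delta n)$.

\begin{theorem}\label{stab}
Let $\chi$ be a Schwartz function with $\chi(0)=1$, and let $m=\chi\one_{[0,\infty)}$. There is $p_0=p_0(\chi)$ such that
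\begin{equation}\label{stabin}
\|m(\delta D)f\|_p\le\frac1{\sin(\pi/p)}\|f\|_p\qquad\text{for all }\delta>0\text{ and }p^*\ge p_0.
\end{equation}
\end{theorem}

The point is that $\chi$ may be large. The triangle inequality gives \eqref{stabin} with an additional bounded term in the constant. The theorem says that for large $p$ this term is absent.

Let us recall the method of \cite{BO}. Suppose that a convex, suitably regular function $B:\R^2\to\R$ satisfies, for some positive $b$, $A_1$, $A_2$,

\smallskip
(a) $B(x,z)\ge b|xz|$,

\smallskip
(b) $B(x,z)\le A_1|x|^p+A_2|z|^{p'}$,

\smallskip
(c) $\det D^2B(x,z)\ge b^2$.

\smallskip
\noindent By (c), the Laplacian of $B(u,v)$ dominates $2b$ times the Jacobian of $(u,v)$, for all harmonic $u$ and $v$. Integration then bounds the bilinear form of the Hilbert transform, in $L^p$ and $L^{p'}$ at once. The function constructed in \cite{BO} for $p>2$ has room to spare. In one region it coincides with the majorant in (b), and there its determinant exceeds $b^2$ by a factor of at least $\cot^2(\pi/2p)$. In the other region the determinant equals $b^2$, but the function lies below the majorant.

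We build an analogous function for the Riesz projection, which has similar room. We show that for large $p$ it satisfies a stronger form of (b), which absorbs a second bilinear form without any increase of the constant. This second form accounts for the difference between $m(\delta D)$ and a smoothed Riesz projection.

The paper is organized as follows. Section 2 reduces Theorem \ref{stab} to the existence of a special function, and Section 3 constructs that function. In Section 4 we turn to partial sums and prove Theorem \ref{main}.

\section{On the approach}

Throughout Sections 2 and 3, the functions $\chi$ and $m$ are as in Theorem \ref{stab}. We begin with a decomposition of $m$. Let
$$
\mu(\eta)=\tfrac12e^{-\eta^2/2}\big(1+e^{-|\eta|}\big).
$$
The remainder in the next lemma is modelled on the multipliers which Ba\~nuelos and Bogdan \cite{BB} obtained by transforming the jumps of L\'evy processes.

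\begin{lemma}\label{decomp}
There is a bounded measurable $\varepsilon:\R\times\{-1,1\}\to\C$ such that for all $\eta\in\R$,
\begin{equation}\label{dec}
m(\eta)=\mu(\eta)^2\one_{[0,\infty)}(\eta)
+\frac14\sum_{\sigma=\pm1}\int_\R\varepsilon(s,\sigma)\big(e^{i\eta s}-1\big)\big(e^{-i\sigma\eta s}-1\big)\frac{ds}{\pi(1+s^2)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\phi=\chi-\mu^2$ is smooth on $[0,\infty)$, all its derivatives are integrable there, and $\phi(0)=0$. Put $k(s)=\frac1{2\pi}\int_0^\infty\phi(\eta)e^{-i\eta s}d\eta$. Then $k$ is bounded, and three integrations by parts give
$$
k(s)=-\frac{\phi'(0)}{2\pi s^2}+O(|s|^{-3})\qquad\text{as }|s|\to\infty.
$$
Hence the even part $k_0$ of $k$ is $O((1+|s|)^{-2})$, and the odd part $k_1$ is $O((1+|s|)^{-3})$. By Fourier inversion,
$$
\phi(\eta)\one_{[0,\infty)}(\eta)=\int_\R k(s)e^{i\eta s}ds\qquad\text{for all }\eta.
$$
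In particular $\int k_0=0$, so
$$
\int_\R k_0(s)e^{i\eta s}ds=-\frac12\int_\R k_0(s)|e^{i\eta s}-1|^2ds.
$$

To handle the odd part, let $\ell(s)=-\frac12\sum_{j\ge0}4^{-j}k_1(2^{-j}s)$. This function is odd and bounded. For $|s|\ge1$, the terms with $2^j\le|s|$ are $O(2^j|s|^{-3})$ and the others are $O(4^{-j})$, so $\ell(s)=O(s^{-2})$. Since $\frac12\ell(s/2)-2\ell(s)=k_1(s)$ and $\int\ell=0$, we get
$$
\int_\R k_1(s)e^{i\eta s}ds=\int_\R\ell(s)\big(e^{i\eta s}-1\big)^2ds.
$$
It remains to take $\varepsilon(s,1)=-2\pi(1+s^2)k_0(s)$ and $\varepsilon(s,-1)=4\pi(1+s^2)\ell(s)$.
\end{proof}

Set $\lambda=\max\{1,2\sup|\varepsilon|\}$. This number depends only on $\chi$. Given $p>2$, we call a triple $(X,Z,\Xi)$ of bounded complex random variables on a common probability space \emph{admissible} if
\begin{equation}\label{adm}
\E\,\Xi=0\qquad\text{and}\qquad\|\Xi\|_r\le\lambda\|X-\E X\|_r\quad\text{for }r=2\text{ and }r=p.
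\end{equation}
Below, $\partial$ denotes the complex derivative $\partial/\partial\zeta$.

\begin{proposition}\label{tool}
Let $p>2$ and $C>0$, and let $B:\C^2\to\R$ be a continuous function with the following three properties. First,
\begin{equation}\label{initial}
B(x,z)\ge\Rea(x\bar z)\qquad\text{for all }x,z\in\C.
\end{equation}
Second, for every admissible triple,
\begin{equation}\label{major}
B(\E X,\E Z)+\Rea\E\,\Xi\bar Z\le\frac{C^p}p\E|X|^p+\frac1{p'}\E|Z|^{p'}.
\end{equation}
Third, for all complex-valued harmonic functions $u,v$ on $\C$,
\begin{equation}\label{jac}
\Delta\big[B(u,v)\big]\ge4\Rea\big(\partial u\,\overline{\partial v}\big)
\end{equation}
in the sense of distributions. Then for every $\delta>0$ the operator $m(\delta D)$ has norm at most $C$ on $L^p(\T)$ and on $L^{p'}(\T)$.
\end{proposition}

\begin{remark}
Condition \eqref{jac} is a complex form of (c). Indeed, suppose that $B$ is of class $C^2$, and let $\tilde B(x,z)=B(x,iz)$ for real $x,z$. For real $u$ and $\tilde v$, condition \eqref{jac} with $v=i\tilde v$ says that $\Delta[\tilde B(u,\tilde v)]$ dominates the Jacobian of $(u,\tilde v)$. Testing with linear functions, we see that this holds precisely when $\tilde B$ is convex and $\det D^2\tilde B\ge1/4$. Condition \eqref{major}, with $X$ and $Z$ constant and $\Xi=0$, is of the form (b).
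\end{remark}

\begin{proof}[Proof of Proposition \ref{tool}]
Fix $\delta>0$ and trigonometric polynomials $f$ and $g$.

\smallskip
\emph{Step 1. A bilinear estimate for $P_+$.} Let $u,v$ be trigonometric polynomials, extended to harmonic polynomials on $\C$, and let $F$ be the holomorphic extension of $P_+u$. Then $F'=\partial u$ and $F(0)=u(0)$. Since $\Delta\Rea(F\bar v)=4\Rea(F'\,\overline{\partial v})$, condition \eqref{jac} says that $B(u,v)-\Rea(F\bar v)$ is subharmonic. By \eqref{initial}, its value at the origin is nonnegative. Hence so is its mean over the unit circle:
\begin{equation}\label{bil}
\Rea\langle P_+u,v\rangle\le\int_\T B(u,v).
\end{equation}

\smallskip
\emph{Step 2. Random shifts.} Take four independent random variables: a standard Gaussian $\tau$, a standard Cauchy variable $s$, a variable $\sigma$ uniform on $\{-1,1\}$, and a variable $\iota$ uniform on $\{0,1\}$. For $t\in\T$ define
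\begin{align*}
X_t&=f\big(t+\delta(\tau+\iota s)\big),& X_t'&=f\big(t+\delta(\tau+(1-\iota)s)\big),\\
Z_t&=g\big(t+\delta(\tau+\iota\sigma s)\big),& \Xi_t&=\varepsilon(s,\sigma)(X_t-X_t').
\end{align*}
The substitution $\iota\mapsto1-\iota$ preserves the joint law of the four variables and exchanges $X_t$ with $X'_t$. Therefore $\E\,\Xi_t=0$, and $\|X_t-X_t'\|_r\le2\|X_t-\E X_t\|_r$ for all $r\geq1$. Thus $(X_t,Z_t,\Xi_t)$ is admissible.

Both $\tau+\iota s$ and $\tau+\iota\sigma s$ have characteristic function $\mu$, so
$$
u(t):=\E X_t=\mu(\delta D)f(t),\qquad v(t):=\E Z_t=\mu(\delta D)g(t).
$$
By Parseval's identity, with $\eta=\delta n$,
$$
\int_\T\Xi_t\bar Z_t=\sum_n\hat f(n)\overline{\hat g(n)}\,\varepsilon(s,\sigma)\big(e^{i\eta\iota s}-e^{i\eta(1-\iota)s}\big)e^{-i\eta\iota\sigma s}.
$$
The average of the product of the last two factors over $\iota$ is $\frac12(e^{i\eta s}-1)(e^{-i\sigma\eta s}-1)$. Averaging also over $s$ and $\sigma$, and using \eqref{dec}, we obtain
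\begin{equation}\label{split}
\langle m(\delta D)f,g\rangle=\langle P_+u,v\rangle+\int_\T\E\,\Xi_t\bar Z_t.
\end{equation}

\smallskip
\emph{Step 3. The estimate in $L^p$.} We combine \eqref{split} with \eqref{bil}, and then apply \eqref{major} for each $t$. Translations preserve the norms of $f$ and $g$, so
$$
\Rea\langle m(\delta D)f,g\rangle\le\int_\T\Big(B(\E X_t,\E Z_t)+\Rea\E\,\Xi_t\bar Z_t\Big)\le\frac{C^p}p\|f\|_p^p+\frac1{p'}\|g\|_{p'}^{p'}.
$$
We move the last term to the left and take the supremum over $g$. The result is $\|m(\delta D)f\|_p^p\le C^p\|f\|_p^p$.

\smallskip
\emph{Step 4. The estimate in $L^{p'}$.} The adjoint of $m(\delta D)$ is $J\,m(\delta D)J$, where $Jf(t)=\overline{f(-t)}$. As $J$ is an isometry of $L^p$, the claim follows by duality.
\end{proof}

\section{Proof of Theorem \ref{stab}}

The construction is related to (c) by the following observation. If $B$ is a smooth, strictly convex function on $\R^2$, then its partial Legendre transform $U(x,y)=\sup_z\{byz-B(x,z)\}$ satisfies
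$$
\Delta U=\frac{b^2-\det D^2B}{B_{zz}}.
$$
So (c) means that $U$ is superharmonic. We go in the opposite direction: we start from a plurisuperharmonic function, of the kind introduced in \cite{HV}, and transform it.

Let $p>2$, and put
$$
q=\frac p2,\qquad\alpha=\frac\pi p,\qquad C=\frac1{\sin\alpha},\qquad M=\frac{2\cot\alpha}{\cos^q\alpha}.
$$
Define $\Psi:\C\to\R$ by
$$
\Psi(re^{i\theta})=r^q\cos\big(q\min\{|\theta|,2\alpha\}\big),\qquad r\ge0,\ |\theta|\le\pi.
$$
Since $2q\alpha=\pi$, this function is of class $C^1$. It is harmonic in the sector $|\theta|<2\alpha$ and equals $-r^q$ outside it. Hence $\Psi$ is superharmonic on $\C$.

The first inequality in the next lemma is of the same type as the pointwise inequalities in \cite{HV}. The second one measures the room mentioned in the introduction.

\begin{lemma}\label{point}
There are absolute constants $\nu\ge2$ and $p_1$ such that for $p\ge p_1$,
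\begin{align}
M\Psi(1-\omega\sin\alpha)&\ge1-|\omega|^p&&\text{for all }\omega\in\C,\label{P1}\\
M\Psi(1-\omega\sin\alpha)&\ge\frac q\nu\big(1-|\omega|^2\big)&&\text{for }|\omega|\le1.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
We assume throughout that $p$ is large. The constants $c_j$, and those implied by $O(\cdot)$, are absolute.

Suppose first that $|\omega|\ge3/2$. We have $\sin\alpha\le1/3$, so $|1-\omega\sin\alpha|\le|\omega|$ and $\Psi(1-\omega\sin\alpha)\ge-|\omega|^q$. Since $M=O(q)$, we also have $M+1\le(3/2)^q\le|\omega|^q$. Thus $M|\omega|^q+1\le|\omega|^{2q}$, which gives \eqref{P1}.

Now let $|\omega|\le3/2$, and write $H=q^{-1}M\Psi(1-\omega\sin\alpha)$ and $d=1-|\omega|^2$. We will find an absolute integer $\nu\geq 2$ such that
\begin{equation}\label{goal}
H\ge\frac{1-(1-d)^\nu}\nu.
\end{equation}
This yields \eqref{P2} at once. It also yields \eqref{P1} as soon as $q\ge\nu$, because $(A^r-1)/r$ is a nondecreasing function of $r>0$ for each $A\ge0$.

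Write $1-\omega\sin\alpha=re^{i\theta}$. By symmetry we may assume that $\theta\ge0$. Let
$$
y=1-\frac{\sin^2\theta}{\sin^2\alpha},\qquad a=\frac{r-\cos\theta}{\sin\alpha},\qquad s=1-\frac\theta\alpha.
$$
The identity $|1-re^{i\theta}|^2=\sin^2\theta+(r-\cos\theta)^2$ shows that
$$
d=y-a^2,\qquad|a|\le\tfrac32,\qquad\sin\theta\le\tfrac32\sin\alpha.
$$
As $\theta<\pi/2$, it follows that $\theta\le\frac74\alpha$, that is, $-\frac34\le s\le1$. Furthermore,
$$
y=\frac{\sin(\alpha s)\sin(\alpha(2-s))}{\sin^2\alpha},
$$
so $|y|$ is comparable to $|s|$. Since $\cos q\theta=\sin(\pi s/2)$, we can write $H=yL$, where
$$
L=\left(\frac r{\cos\alpha}\right)^q\cdot\frac{\sin(\pi s/2)}{q\sin(\alpha s)}\cdot\frac{\sin2\alpha}{\sin(\alpha(2-s))}.
$$
Here the middle factor is understood to be $1$ if $s=0$. All three factors are positive. The logarithms of the last two are $O(|s|)$; recall that $q\alpha=\pi/2$. The logarithm of the first is $O(|a|+|s|)$, because
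$$
r-\cos\alpha=a\sin\alpha+\cos\theta-\cos\alpha=O\big(\alpha(|a|+|s|)\big).
$$
Consequently, there are $c_1\in(0,1]$ and $c_2>0$ such that
\begin{equation}\label{L}
c_1\le L\le1/c_1,\qquad|L-1|\le c_2(|a|+|y|).
\end{equation}
We deduce two lower bounds for $H$:
\begin{equation}\label{two}
H\ge c_1d\quad\text{if }d\ge0,\qquad\qquad H\ge d-c_3d^2\quad\text{always}.
\end{equation}
The first is clear, as $y\ge d$. For the second, choose an absolute $\epsilon>0$ so small that $c_2(2|d|+|a|+a^2)\le\frac12$ whenever $|d|\le\epsilon$ and $a^2\le2\epsilon/c_1$. If $|d|>\epsilon$, the claim holds with a suitable $c_3$, because $H-d$ is bounded. If $|d|\le\epsilon$ and $a^2>2\epsilon/c_1$, then $y\ge\epsilon/c_1$ and $H\ge\epsilon\ge d$. In the remaining case, \eqref{L} gives
\begin{align*}
H-d=a^2+y(L-1)&\ge a^2-c_2\big(|d|+a^2\big)\big(|a|+|d|+a^2\big)\\
&\ge\tfrac12a^2-c_2|d||a|-c_2d^2\ge-\big(\tfrac12c_2^2+c_2\big)d^2.
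\end{align*}
This proves \eqref{two}.

Finally, pick an integer $\nu\ge2/c_1$ with $\frac{\nu-1}2e^{-2/c_1}\ge c_3$. If $d\ge1/(c_1\nu)$, then $H\ge1/\nu$ and \eqref{goal} holds. If $d<1/(c_1\nu)$, then $(1-\xi)^{\nu-2}\ge e^{-2/c_1}$ for all $\xi$ between $0$ and $d$. By Taylor's formula and \eqref{two},
$$
\frac{1-(1-d)^\nu}\nu\le d-\frac{\nu-1}2e^{-2/c_1}d^2\le d-c_3d^2\le H.\qedhere
$$
\end{proof}

From now on we assume that
\begin{equation}\label{p0}
p\ge p_0:=\max\{p_1,\,4Ke^{4\nu}\},\qquad\text{where }K=5\lambda^2e^{8\pi\lambda}.
\end{equation}
Define
$$
U(x,w)=M\,\Psi\big(w\,\overline{(w-x)}\big),\qquad
B(x,z)=\sup_{w\in\C}\Big\{\Rea(w\bar z)-\frac1pU(x,w)\Big\}.
$$
We have $U(x,0)=0$, and for $w\ne0$,
\begin{equation}\label{Uhom}
U(x,w)=M|w|^p\,\Psi(1-\omega\sin\alpha)\qquad\text{with }\omega=C\,\overline{x/w}.
\end{equation}
We now check that $B$ meets the requirements of Proposition \ref{tool} with $C=1/\sin(\pi/p)$. This will prove Theorem \ref{stab}.

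\begin{proof}[Continuity of $B$ and the condition \eqref{initial}]
By \eqref{P1} and \eqref{Uhom}, we have $U(x,w)\ge|w|^p-C^p|x|^p$. Hence, if $(x,z)$ ranges over a bounded set, the supremum defining $B$ can be restricted to a fixed compact set of $w$. It follows that $B$ is finite and continuous. The choice $w=x$ gives \eqref{initial}, since $U(x,x)=0$.
\end{proof}

\begin{proof}[The condition \eqref{jac}]
Write $u=F+\bar G$ with $F$ and $G$ entire. Substituting $w=F+c$ in the supremum, we get
$$
B(u,v)-\Rea(F\bar v)=\sup_{c\in\C}\Big\{\Rea(c\bar v)-\frac Mp\Psi\big((F+c)(\bar c-G)\big)\Big\}.
$$
For each $c$ the expression in braces is subharmonic, because $(F+c)(\bar c-G)$ is holomorphic and $\Psi$ is superharmonic. The supremum is continuous, so it is subharmonic too. As $\Delta\Rea(F\bar v)=4\Rea(\partial u\,\overline{\partial v})$, this is \eqref{jac}.
\end{proof}

\begin{proof}[The condition \eqref{major}]
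Let $(X,Z,\Xi)$ be admissible, and put $x=\E X$. For any $w\in\C$, Young's inequality gives
$$
\Rea(w\,\overline{\E Z})+\Rea\E\,\Xi\bar Z=\Rea\E(w+\Xi)\bar Z\le\frac1p\E|w+\Xi|^p+\frac1{p'}\E|Z|^{p'}.
$$
By the definition of $B$, it is therefore enough to show that
\begin{equation}\label{last}
\E|w+\Xi|^p\le C^p\E|X|^p+U(x,w).
\end{equation}
Let
$$
\rho=|w|/C,\qquad V=\E|X-x|^2,\qquad G=\E|X|^p-|x|^p.
$$
We will use two lower bounds for $G$:
\begin{equation}\label{G}
G\ge(|x|^2+V)^q-|x|^p,\qquad G\ge2^{1-p}\,\E|X-x|^p.
\end{equation}
The first is Jensen's inequality. For the second, take expectations in Clarkson's inequality
$$
\Big|\frac{X+x}2\Big|^p+\Big|\frac{X-x}2\Big|^p\le\frac{|X|^p+|x|^p}2
$$
and note that $\E|(X+x)/2|^p\ge|x|^p$.

\smallskip
\emph{The effect of $\Xi$.} By Taylor's formula, for any $\xi\in\C$,
$$
|w+\xi|^p\le|w|^p+p|w|^{p-2}\Rea(\bar w\xi)+\frac{p^2}2(|w|+|\xi|)^{p-2}|\xi|^2.
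$$
Since $C\ge p/\pi$, the last term divided by $C^p$ is at most $5(\rho+\pi|\xi|/p)^{p-2}|\xi|^2$. If $|\xi|\le8\lambda\rho$, this does not exceed $5e^{8\pi\lambda}\rho^{p-2}|\xi|^2$. If $|\xi|>8\lambda\rho$, it does not exceed $5(4\lambda)^{2-p}|\xi|^p$, because $p\ge8\pi\lambda$ by \eqref{p0}. We put $\xi=\Xi$ and take expectations. By \eqref{adm} and the second bound in \eqref{G},
$$
C^{-p}\E|w+\Xi|^p\le\rho^p+K\rho^{p-2}V+40\lambda^22^{-p}G\le\rho^p+K\rho^{p-2}V+\tfrac12G.
$$
In view of the first bound in \eqref{G}, the inequality \eqref{last} will follow from
\begin{equation}\label{scalar}
\rho^p-|x|^p+K\rho^{p-2}V-\tfrac12\big[(|x|^2+V)^q-|x|^p\big]\le C^{-p}U(x,w).
\end{equation}

\smallskip
\emph{The proof of \eqref{scalar}.} The case $w=0$ is obvious. Otherwise, by homogeneity, we may assume that $\rho=1$. Let $\omega$ be as in \eqref{Uhom}, and let $A=|\omega|^2=|x|^2$. Then \eqref{scalar} reads
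\begin{equation}\label{scalar2}
1-A^q+R(V)\le M\Psi(1-\omega\sin\alpha),
\end{equation}
where $R(V)=KV-\frac12[(A+V)^q-A^q]$.

If $qA^{q-1}\ge2K$, then $R(V)\le0$ by convexity, and \eqref{scalar2} follows from \eqref{P1}.

Suppose that $qA^{q-1}<2K$. By \eqref{p0} we have $q\ge2Ke^{4\nu}$, so
$$
A^{q-1}<e^{-4\nu}\le(1-2\nu/q)^{q-1},
$$
where we used $q\ge4\nu$. Thus $1-A\ge2\nu/q$. Next, $R$ is nonincreasing for $V\ge1-A$, because $q\ge2K$. Hence $R(V)\le K(1-A)$ for all $V\ge0$. Finally, $K\le q/(2\nu)$. These three facts give
$$
1-A^q+R(V)\le1+K(1-A)\le\frac q{2\nu}(1-A)+\frac q{2\nu}(1-A)=\frac q\nu(1-A),
$$
and \eqref{scalar2} follows from \eqref{P2}.
\end{proof}

\section{Partial sums and the segment multiplier}

The operator $S_N$ maps real functions to real functions. Its norm on complex $L^p$ is therefore equal to its norm on real $L^p$: apply the real estimate to $\Rea(e^{i\theta}f)$ and average over $\theta$. By duality, $K_p=K_{p'}$. The case $N=0$ can be ignored, since $\kappa_p\ge1$ by H\"older's inequality.

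Fix $N\ge1$. Let $e_N(t)=e^{iNt}$, and let $\psi_N\ge0$ be the Fej\'er kernel with $\hat\psi_N(n)=(1-|n|/2N)_+$. Define
$$
A_Nf=\psi_N*(e_Nf).
$$
The next lemma is the source of the factors $\gamma_p$ and $\gamma_{p'}$.

\begin{lemma}\label{fejer}
If $f$ is real and $1<r<\infty$, then $\|A_Nf\|_r\le\gamma_{r'}\|f\|_r$.
\end{lemma}

\begin{proof}
For each $\theta$, the function $c_\theta(s)=|\cos(Ns-\theta)|^{r'}$ has spectrum in $2N\Z$, and $\hat\psi_N$ vanishes on $2N\Z\setminus\{0\}$. Hence $\psi_N*c_\theta$ is the constant $\gamma_{r'}^{r'}$. By H\"older's inequality,
$$
|A_Nf(t)|=\max_\theta\Big(\psi_N*\big[f\cos(N\cdot-\theta)\big]\Big)(t)\le\gamma_{r'}\big(\psi_N*|f|^r(t)\big)^{1/r}.
$$
It remains to raise this to the power $r$ and integrate.
\end{proof}

We also need an identity which separates the two ends of the interval $[-N,N]$.

\begin{lemma}\label{ends}
Let $\beta:[0,\infty)\to\R$ vanish on $[1,\infty)$ and satisfy $\beta(s)+\beta(1-s)=1$ on $[0,1]$. Then for all real trigonometric polynomials $f$ and $g$,
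\begin{equation}\label{endsid}
\langle S_Nf,g\rangle=2\Rea\sum_{n\ge0}\beta\Big(\frac n{2N}\Big)\hat f(n-N)\overline{\hat g(n-N)}.
\end{equation}
\end{lemma}

\begin{proof}
The sum equals $\sum_{|j|\le N}\beta(\frac{N+j}{2N})\hat f(j)\overline{\hat g(j)}$. As $f$ and $g$ are real, its complex conjugate equals $\sum_{|j|\le N}\beta(\frac{N-j}{2N})\hat f(j)\overline{\hat g(j)}$. The two weights add up to $1$.
\end{proof}

\begin{proof}[The upper bounds in Theorem \ref{main}]
Choose a real $\beta\in C_c^\infty((-1,1))$ with $\beta(s)+\beta(1-s)=1$ on $[0,1]$, and let $\chi(s)=\beta(s)/(1-s)^2$. Then $\chi$ is smooth and compactly supported, and $\chi(0)=1$. With $m=\chi\one_{[0,\infty)}$, the identity \eqref{endsid} becomes
$$
\langle S_Nf,g\rangle=2\Rea\big\langle m(D/2N)A_Nf,\,A_Ng\big\rangle.
$$
If $p^*\ge p_0(\chi)$, then Theorem \ref{stab} and Lemma \ref{fejer} give
$$
|\langle S_Nf,g\rangle|\le\frac2{\sin(\pi/p)}\|A_Nf\|_p\|A_Ng\|_{p'}\le\kappa_p\|f\|_p\|g\|_{p'}.
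$$
The function $\chi$ depends on neither $N$ nor $p$, so this is the upper bound in (i).

For (ii), we may assume that $p\ge2$. With $\beta(s)=(1-s)_+$, the identity \eqref{endsid} reads $\langle S_Nf,g\rangle=2\Rea\langle P_+A_Nf,e_Ng\rangle$. By Theorem \ref{HVthm} and Lemma \ref{fejer},
\begin{equation}\label{allp}
K_p\le\frac{2\gamma_{p'}}{\sin(\pi/p)}=\frac{\kappa_p}{\gamma_p}.
\end{equation}

It remains to compare $K_p$ with $\cot(\pi/2p)=(1+\cos\alpha)/\sin\alpha$, where $\alpha=\pi/p$. If $p\ge3$, we use \eqref{allp} and
$$
2\gamma_{p'}\le2\gamma_2=\sqrt2<\tfrac32\le1+\cos\alpha.
$$
If $2<p<3$, we use the bound $K_p\le\sin^{-2}\alpha$ from \eqref{old}. The function $\sin\alpha\,(1+\cos\alpha)$ is strictly decreasing on $[\pi/3,\pi/2]$ and equals $1$ at $\pi/2$. Hence $\sin^{-2}\alpha<(1+\cos\alpha)/\sin\alpha$.
\end{proof}

\begin{proof}[The lower bound in Theorem \ref{main}]
We use the standard device of separating a slow and a fast variable. Let $\mathcal S$ be the projection on $\T^2$ which keeps the characters $e^{ijt}e^{ik\theta}$ with
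$$
k=0,\qquad\text{or}\qquad k=1,\ j\le0,\qquad\text{or}\qquad k=-1,\ j\ge0.
$$
If $\Phi$ is a trigonometric polynomial on $\T^2$ and $N$ is large, then $S_N$ maps $\Phi(t,Nt)$ to $(\mathcal S\Phi)(t,Nt)$. Moreover, the mean of $h(t,Nt)$ over $\T$ converges to the mean of $h$ over $\T^2$ for every continuous $h$. Therefore the norm of $\mathcal S$ on $L^p(\T^2)$ is at most $\liminf_N\|S_N\|_{L^p\to L^p}$.

Let $f=|f|e^{i\varphi}$ be a nonzero trigonometric polynomial on $\T$, and take
$$
\Phi(t,\theta)=|f(t)|\,\big|\cos(\theta-\varphi(t))\big|^{p'-1}\sign\cos(\theta-\varphi(t)).
$$
Then $\|\Phi\|_p=\gamma_{p'}^{p'/p}\|f\|_p$. As a function of $\theta$, $\Phi$ is real and has mean zero, and its coefficient at $e^{-i\theta}$ is $\gamma_{p'}^{p'}f(t)$. Consequently,
$$
\mathcal S\Phi(t,\theta)=2\gamma_{p'}^{p'}\Rea\big(e^{-i\theta}P_+f(t)\big),
\qquad
\frac{\|\mathcal S\Phi\|_p}{\|\Phi\|_p}=2\gamma_p\gamma_{p'}\frac{\|P_+f\|_p}{\|f\|_p}.
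$$
By Theorem \ref{HVthm}, the supremum of the last ratio over $f$ is $\kappa_p$. This completes the proof of Theorem \ref{main}.
\end{proof}

We record the other forms of the result.

\begin{corollary}
Let $p^*\ge p_0$.

{\rm(i)} For $-\infty<a<b<\infty$, the Fourier multiplier $\one_{[a,b]}$ has norm $\kappa_p$ on $L^p(\R)$. The indicator of a box has multiplier norm $\kappa_p^d$ on $L^p(\R^d)$.

{\rm(ii)} The basis $1,e^{it},e^{-it},e^{2it},\ldots$ of $L^p(\T)$ has basis constant $\kappa_p$.

{\rm(iii)} The least norm of a projection of $L^p(\T)$ onto the trigonometric polynomials of degree at most $N$ tends to $\kappa_p$ as $N\to\infty$.
\end{corollary}

\begin{proof}
The norm of $\one_{[a,b]}$ does not depend on $a$ and $b$, and it equals $K_p$ by the transference theorems between $\R$ and $\T$, see \cite[Section 4.3]{Gr}. The statement about boxes follows from Fubini's theorem and from testing on products.

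For (ii), the isometry $f(t)\mapsto e^{-i(j+k)t}f(2t)$ intertwines the projection onto the frequencies $j,\ldots,k$ with $S_{k-j}$. So each basis projection has norm at most $K_p$, and all the $S_N$ are among them.

For (iii), averaging any such projection over the rotations of $\T$ produces $S_N$. Hence the least norm is $\|S_N\|_{L^p\to L^p}$, which converges to $\kappa_p$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
Some restriction on $p$ is necessary in Theorem \ref{stab}, because the norm of a multiplier is at least its supremum. The function $\chi$ used above has $\chi(1/2)=2$, so \eqref{stabin} fails for it when $p^*<6$. Our factorization of $S_N$ therefore cannot reach exponents close to $2$. We expect that $K_p=\kappa_p$ for all $1<p<\infty$, but in the range $2<p^*<p_0$ this remains open.
\end{remark}

\end{document}
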